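\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}

\title{Logarithmic Factorials and Simultaneous Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simultaneous ordering of a set of integers is a sequence which determines the factorials of all its $p$-adic trees at once. Bhargava asked which sets have one. We answer this question for the sets with at least $(\log x)^C$ elements in $[-x,x]$ for all large $x$, where $C$ is an absolute constant. Up to an affine map, they are the sets between $\N$ and $\Z$, the squares, and the triangular numbers.

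The proof compares the trees with the real line on short windows of the sequence. It rests on an inverse theorem for finite sets whose differences share large prime factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an infinite subset of $\Z$ and $p$ a prime. The residue classes modulo powers of $p$ which meet $S$ form a rooted tree $T_{S,p}$. For a sequence $a_0,a_1,\dots$ in $S$, put
\[P_n(X):=\prod_{j<n}(X-a_j).\]
The sequence is a \emph{$p$-ordering} if each $a_n$ minimizes $v_p(P_n(x))$ over $x\in S$. Bhargava~\cite{Bha97} proved that the minimum $u_p(n)$ does not depend on the $p$-ordering. In the language of Amini~\cite{Ami}, it is the logarithmic factorial of $n$ in the tree $T_{S,p}$. The factorials of $S$ are $n!_S:=\prod_pp^{u_p(n)}$.

A \emph{simultaneous ordering} of $S$ is a sequence which is a $p$-ordering for every $p$. Equivalently,
\[P_n(a_n)\ \text{ divides }\ P_n(x)\qquad\text{for all $n$ and all $x\in S$}.\]
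In this case $n!_S=|P_n(a_n)|$. The sequence need not exhaust $S$.

Bhargava asked which sets have a simultaneous ordering~\cite[Question 30]{Bha00}. There are three well-known examples of polynomial growth. The sequence $0,1,2,\dots$ works for every set between $\N=\{0,1,\dots\}$ and $\Z$. The squares and the triangular numbers work in their natural order, since for $n\geq1$ one has respectively
\[P_n(j^2)=\frac{(2n)!}2\left(\binom{j+n}{2n}+\binom{j+n-1}{2n}\right),\qquad P_n\Bigl(\frac{j(j+1)}2\Bigr)=\frac{(2n)!}{2^n}\binom{j+n}{2n}.\]
Call $S$ \emph{classical} if $S=\alpha S_0+\beta$, where $\alpha\neq0$ and $\beta$ are integers and
\[\N\subseteq S_0\subseteq\Z,\qquad\text{or}\qquad S_0=\{j^2:j\in\N\},\qquad\text{or}\qquad S_0=\{j(j+1)/2:j\in\N\}.\]

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $S\subseteq\Z$ satisfy $|S\cap[-x,x]|\geq(\log x)^C$ for all large $x$. Then $S$ has a simultaneous ordering if and only if it is classical.
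\end{thm}

The theorem covers, for instance, the set of values of any nonconstant integer polynomial in any number of variables. The hypothesis is of the right form: the powers of $2$ are simultaneously ordered, so the statement fails for $C=1$. We deduce it from the following statement on the growth of the factorials.

\begin{thm}\label{thm:fact}
There is an absolute constant $c>0$ such that an infinite set $S\subseteq\Z$ with a simultaneous ordering is classical as soon as $\log n!_S\leq n^{1+c}$ for all large $n$.
\end{thm}

\subsection{Earlier work}
Amini~\cite{Ami} described the growth of the factorials of a single tree, and asked which collections of trees come from one set of integers. Theorem~\ref{thm:fact} determines the collections of moderate growth which share a factorial-determining sequence of integers.

Adam, Chabert and Fares~\cite{ACF} found the quadratic polynomials $f$ for which $f(\N)$ has a simultaneous ordering. They also obtained very sparse examples from orbits of polynomials. The companion question for rings of integers was studied by Wood~\cite{Wood} and settled by Fr\k{a}czyk and Szumowicz~\cite{FS}: only $\Z$ has a simultaneous ordering. See~\cite{Szu} for a survey. In these results the sets, and hence the trees, are given in advance. In Theorem~\ref{thm:main} the trees are unknown, and the main difficulty is to produce a quadratic polynomial from divisibility conditions alone.

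\subsection{The method}
We first show that $|P_n|\leq n!_S$ on the whole real interval spanned by $a_0,\dots,a_n$, which prevents the terms from clustering. Next, in a short window of the sequence, most primes can divide the differences only half as often as the definition suggests. This forces the growth exponent to be at most two.

When the exponent is two, this count is tight. We then find a window in which a positive proportion of the differences are small multiples of a few very large primes. Theorem~\ref{thm:inverse} lifts such a set to a planar configuration with few directions, and places it on a parabola. Real characters carry the parabola back to the beginning of the sequence. Finally, the equality case of a $p$-adic inequality between capacity and measure identifies the set exactly.

Several ideas are borrowed. Counting prime factors of differences is the principle of Gallagher's larger sieve~\cite{Gal}. Its use to find algebraic curves is due to Helfgott and Venkatesh~\cite{HV}, and, with Siegel's lemma, to Walsh~\cite{Wal}. Claim~\ref{cl:transl} adapts the argument of~\cite{RSSS} on distinct consecutive differences. Section~\ref{sec:quad} uses Linnik's idea of counting exceptional characters with the large sieve, and is close in spirit to the stability theorems of Green and Harper~\cite{GH}.

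\subsection{Organization of the paper}
Section~\ref{sec:basic} contains the basic inequalities, and Section~\ref{sec:growth} the study of the growth exponent. The inverse theorem is proved in Section~\ref{sec:inverse}, which is independent of the rest, and applied in Section~\ref{sec:quad}. The proofs are completed in Section~\ref{sec:exact}. Section~\ref{sec:rem} states what remains open.

\section{Definitions and basic properties}\label{sec:basic}

Fix a simultaneous ordering $(a_n)$ of an infinite set $S$. Its terms are distinct. Let $d_n$ be the diameter of $\{a_0,\dots,a_n\}$, and for $n\geq1$ put
\[h(n):=\log d_n,\qquad g_n:=d_n-d_{n-1},\qquad\delta(n):=1+\frac1n\sum_{j=1}^n\bigl(h(n)-h(j)\bigr).\]
For a set $Q$ of primes, put $\ell_Q(x):=\sum_{p\in Q}v_p(x)\log p$ and $F_Q(n):=\ell_Q(n!_S)$. Put $F(n):=\log n!_S$. For an interval of indices $I=[s,t]$ we write $|I|=t-s$ and $u_p(I)=u_p(t)-u_p(s)$, and similarly $F_Q(I)$ and $F(I)$.

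We use two forms of the large sieve~\cite[Chapter 7]{IK}. For a probability measure $\mu$ on $X$ consecutive integers, and for complex numbers $c_j$,
\begin{gather}
\sum_{p\leq y}p\sum_{r\bmod p}\Bigl(\mu(r+p\Z)-\frac1p\Bigr)^2\leq(X+y^2)\sum_x\mu(x)^2,\label{eq:LS}\\
\sum_\chi\Bigl|\sum_{j\leq X}c_j\chi(j)\Bigr|^2\leq(X+y^2)\sum_j|c_j|^2,\label{eq:LS2}
\end{gather}
where $\chi$ runs over the primitive characters of conductor at most $y$.

\subsection{Divisibility}
The following facts are elementary, and most of (i) is in~\cite{Bha00}.

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(i)] The integers $n!$ and $P'_{n+1}(a_i)$, for $i\leq n$, divide $n!_S$. The product $m!_S\,n!_S$ divides $(m+n)!_S$. The product $\prod_{j\leq n}j!_S$ divides the Vandermonde determinant of any $n+1$ elements of $S$.
\item[(ii)] For $s\leq i\leq t$,
\[\sum_{s\leq j<i}v_p(a_i-a_j)\leq u_p([s,i]),\qquad\sum_{i<j\leq t}v_p(a_i-a_j)\leq u_p([i,t]).\]
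\item[(iii)] For $s\geq1$ and $x\in\Z$, we have $v_p(P_s(x))\leq u_p(s-1)+\max_{i<s}v_p(x-a_i)$.
\item[(iv)] The set $\{a_0,\dots,a_n\}$ consists of consecutive elements of $S$, and $a_n$ is one of its two ends.
\end{itemize}
\end{lem}

\begin{proof}
The polynomials $P_j/j!_S$ are integer valued on $S$, which gives the last assertion of (i). Their values at $a_0,\dots,a_n$ form a triangular matrix with diagonal entries $\pm1$. So if a polynomial of degree $n$ is integral at these points, its leading coefficient lies in $(n!_S)^{-1}\Z$. Apply this to $\binom Xn$, to the Lagrange polynomials, and to $P_mP_n/(m!_Sn!_S)$ to get the rest of (i).

The two sums in (ii) equal $u_p(i)-v_p(P_s(a_i))$ and $v_p(P'_{t+1}(a_i))-u_p(i)$. If $i$ attains the maximum in (iii), then $v_p(x-a_j)\leq v_p(a_i-a_j)$ for the other $j<s$, and (i) applies. Finally, $a_n$ minimizes $|P_n|$ among the unused elements of $S$, and $|P_n|$ is strictly monotone on each side of its set of roots. This gives (iv) by induction.
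\end{proof}

In particular, $g_n$ is the distance from $a_n$ to the nearest earlier term.

\subsection{The real place}

\begin{prop}\label{prop:sup}
We have $|P_n(x)|\leq n!_S$ for every real $x$ in the convex hull of $a_0,\dots,a_n$.
\end{prop}

\begin{proof}
Suppose $a_n$ is the right end. By monotonicity we may assume that $x$ lies in the hull of $a_0,\dots,a_{n-1}$ and is not one of these points. Consider
\[\Sigma:=\sum_{j\leq n,\ a_j>x}\frac1{P'_{n+1}(a_j)}.\]
This is a divided difference of the function $\prod_{j\leq n,\,a_j<x}(z-a_j)^{-1}$, none of whose derivatives vanishes on $(x,\infty)$. So $\Sigma\neq0$, and $|\Sigma|\geq1/n!_S$ by Lemma~\ref{lem:basic}(i). Two roots of $P_{n+1}$ lie within $r:=a_n-x$ of $x$. The residue theorem therefore gives
\[|\Sigma|\leq\frac1{2\pi}\int_{\mathbb R}\frac{dy}{|P_{n+1}(x+iy)|}\leq\frac1{2\pi r|P_n(x)|}\int_{\mathbb R}\frac{dy}{1+y^2/r^2}=\frac1{2|P_n(x)|}.\qedhere\]
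\end{proof}

\begin{cor}
Let $y_1<\dots<y_n$ be the distances from $a_n$ to the earlier terms. Then
\begin{gather}
n(h(n)-\log4)\leq F(n)\leq nh(n),\label{eq:cheb}\\
y_j\geq d_n(j/3n)^2,\label{eq:rank}\\
F(n)-\log|P'_{n+1}(a_i)|\ll n\delta(n)\qquad\text{for all }i\leq n.\label{eq:def}
\end{gather}
\end{cor}

\begin{proof}
A monic polynomial of degree $n$ has supremum at least $(d/4)^n$ on an interval of length $d$, which gives~\eqref{eq:cheb}. At distance $y_j$ beyond $a_n$, the quotient $|P_n|/n!_S$ is at least $2^j$. By Chebyshev's extremal inequality it is at most $T_n(1+2y_j/d_n)\leq\exp(2n\sqrt{y_j/d_n})$, where $T_n$ is the Chebyshev polynomial. This gives~\eqref{eq:rank}.

If $a_i$ and $a_t$, with $i,t\leq n$, are $j$ places apart in $S$, then~\eqref{eq:rank} gives $\log|a_i-a_t|\geq h(\max(i,t))-2\log(3n/j)$. For fixed $i$, each $j$ occurs at most twice. Summing over $t$ gives~\eqref{eq:def}.
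\end{proof}

\subsection{The contribution of a set of primes}
The next lemma says that a small set of primes contributes, per step, little more at time $N$ than it did much earlier.

\begin{lem}\label{lem:Q}
Let $Q$ be a finite set of primes, $1\leq R\leq N$, and $h(N)\leq N$. Then
\[\frac{F_Q(N)}N\leq\frac{F_Q(R)}R+O(\delta(N))+\frac1{RN}\sum_{p\in Q}\sum_{t=R}^N\max_{i<R}v_p(a_t-a_i)\log p.\]
The last term is at most $|Q|h(N)/R$.
\end{lem}

\begin{proof}
Since $P'_{N+1}(a_i)$ divides $N!_S$, \eqref{eq:def} gives $F_Q(N)\leq\ell_Q(P'_{N+1}(a_i))+O(N\delta(N))$. Sum over $i<R$ and group the factors $a_i-a_t$ according to $t$. By Lemma~\ref{lem:basic}(i) and (iii), each $t$ contributes at most $F_Q(R)$, plus the stated maxima if $t\geq R$.
\end{proof}

Given integers $n\leq N/2$ with $h(N)\leq N$, define
\[\sigma_p:=\frac{u_p(N)}{N-n},\qquad\sigma(Q):=\sum_{p\in Q}\sigma_p\log p,\qquad Q(\Lambda):=\{p:\sigma_p\geq1/\Lambda\}.\]
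By~\eqref{eq:cheb}, $|Q(\Lambda)|\leq3\Lambda h(N)$. By Lemma~\ref{lem:Q},
\begin{equation}\label{eq:sigma}
\Bigl(1-\frac nN\Bigr)\sigma(Q)\leq\frac{F_Q(R)}R+O(\delta(N))\leq h(R)+O(\delta(N))\qquad\text{if }|Q|h(N)\leq R\leq N.
\end{equation}

\begin{lem}\label{lem:slope}
For every interval $I\subseteq[0,n]$ we have $u_p(I)\leq\sigma_p|I|+h(N)/\log p$. In particular, $F_Q(I)\leq(\sigma(Q)+1)|I|$ if $|I|\geq|Q|h(N)$.
\end{lem}

\begin{proof}
Let $I=[s,t]$ and $n<j\leq N$. By Lemma~\ref{lem:basic}(iii),
\[\sum_{s\leq i<t}v_p(a_j-a_i)=v_p(P_t(a_j))-v_p(P_s(a_j))\geq u_p(I)-h(N)/\log p.\]
Sum over $j$. By Lemma~\ref{lem:basic}(ii), each $i$ contributes at most $u_p(N)$.
\end{proof}

\section{Growth of the factorial sequence}\label{sec:growth}

Translate so that $a_0=0$. We assume that
\begin{equation}\label{eq:hyp}
h(n)\leq n^{c_0}\qquad\text{for all large }n,
\end{equation}
where $c_0>0$ is an absolute constant chosen in the proof of Proposition~\ref{prop:poly}.

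\subsection{Differences in a window}
An \emph{$L$-window} is an interval $J=[z-L,z+L]$ of indices. We write $\mathbb E_J$ for the average over its $L(2L+1)$ pairs $i<j$. Take $n\leq N/2$ as above, with $N$ large. The point of the next lemma is the factor $\frac12$.

\begin{lem}\label{lem:window}
Let $I\subseteq[0,n]$ and $16\leq\Theta\leq\sqrt\Lambda$. There is an integer $L\in[\Lambda/\Theta,\Lambda/2]$ such that, for every set $Q$ of primes,
\[\sum_J\mathbb E_J\,\ell_Q(a_i-a_j)\leq\frac12F_Q(I)+\frac12F_{Q(\Lambda)}(I)+O\Bigl(\frac{\log h(N)}{\log\Theta}\Bigr)F(I).\]
The sum is over the $L$-windows contained in $I$.
\end{lem}

\begin{proof}
Fix $p$. Put $\nu(t)=u_p(t)-u_p(t-1)$ if $t-1,t\in I$, and $\nu(t)=0$ otherwise. Let $V_z$ be the sum of $v_p(a_i-a_j)$ over the pairs in the window centered at $z$, and write $x_t=t-z-\frac12$. Summing either inequality of Lemma~\ref{lem:basic}(ii) gives
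\[V_z\leq\sum_{|x_t|<L}\bigl(L+\tfrac12\pm x_t\bigr)\nu(t)\]
for both signs. The mean of the two bounds yields $\sum_J\mathbb E_Jv_p(a_i-a_j)\leq u_p(I)$. We use this for $p\in Q(\Lambda)$.

Let $\alpha_z$ and $\beta_z$ be the $\nu$-masses of $(z-L,z]$ and $(z,z+L]$. The better of the two bounds gives
\[V_z\leq\sum_{|x_t|<L}\bigl(L+\tfrac12-|x_t|\bigr)\nu(t)+2L\min(\alpha_z,\beta_z).\]
The weights $L+\frac12-|x_t|$ add up to $L^2+L$. Put $\phi(x)=x\log x$ and $\mathcal H_p(L)=L^{-1}\sum_{z\in\Z}\phi(\beta_z)$. Since $\min(\alpha,\beta)\leq\phi(\alpha+\beta)-\phi(\alpha)-\phi(\beta)$, we obtain
\[\sum_J\mathbb E_Jv_p(a_i-a_j)\leq\Bigl(\frac12+\frac1L\Bigr)u_p(I)+2\bigl(\mathcal H_p(2L)-\mathcal H_p(L)\bigr),\]
and the last difference is nonnegative.

For $p\notin Q(\Lambda)$ and $L\leq\Lambda$, Lemma~\ref{lem:slope} gives $\beta_z\leq3h(N)$, so $0\leq\mathcal H_p(L)\leq u_p(I)\log(3h(N))$. Sum the differences over all these $p$, with weights $\log p$. The result telescopes over the $\gg\log\Theta$ powers of two in $[\Lambda/\Theta,\Lambda/2]$, so one of them is a suitable $L$.
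\end{proof}

\begin{cor}\label{cor:gaps}
Let $A\geq2$, $\Lambda=h(N)^A$ and $R=\lceil3h(N)^{A+2}\rceil$. If $I=[s,t]\subseteq[0,n]$ and $|I|\geq R$, then, with absolute implied constants,
\[\sum_{s+\Lambda\leq j\leq t-\Lambda}\log g_j\leq\Bigl(\frac12+O\Bigl(\frac1A\Bigr)\Bigr)F(I)+O\bigl(|I|(h(R)+\delta(N))\bigr).\]
\end{cor}

\begin{proof}
Apply the lemma to the set of all primes, with $\Theta=\sqrt\Lambda$, and use $|a_i-a_j|\geq g_j$ for $i<j$. Each $j$ in the stated range receives total weight one. Bound $F_{Q(\Lambda)}(I)$ by Lemma~\ref{lem:slope} and~\eqref{eq:sigma}.
\end{proof}

\subsection{Polynomial growth}

\begin{prop}\label{prop:poly}
The exponent $k:=\limsup h(n)/\log n$ is finite.
\end{prop}

\begin{proof}
Fix $A$ so that the coefficient of $F(I)$ in Corollary~\ref{cor:gaps} is at most $2/3$, and require $c_0<1/(2A+6)$. Then $R=o(N)$ and $h(R)=o(h(N))$. Take $n=\lfloor N/2\rfloor$ and $I=[0,n]$. By~\eqref{eq:rank}, the left side in the corollary is at least $(1-o(1))nh(N)-N\delta(N)-O(N\log N)$, while $F(I)\leq nh(N)$.

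Put $\bar h(N)=N^{-1}\sum_{j=1}^Nh(j)$. We have shown that, for an absolute $C_1\geq2$ and all large $N$,
\[h(N)\leq C_1\bigl(h(N)-\bar h(N)+\log N\bigr).\]
Let $c_1=1/(2C_1)$. If $\bar h(N)\geq2C_1\log N$ for some large $N$, then $h(N)\geq(1+c_1)\bar h(N)$, and so $\bar h(N+1)\geq(1+\frac{c_1}{N+1})\bar h(N)$. The assumption then holds at $N+1$, and by induction $\bar h(N)\gg N^{c_1}$. Requiring $c_0<c_1$ excludes this. Hence $h(N)\leq2\bar h(2N)\ll\log N$.
\end{proof}

\subsection{A long interval of large gaps}\label{sec:setting}
Suppose for the rest of this section that $k\geq2$. Let $m\to\infty$ along a sequence with $h(m)\sim k\log m$, and put
\[n=\lfloor m\log m\rfloor,\qquad N=\lfloor n\log n\rfloor.\]
Asymptotic notation refers to this sequence. For $m\leq t\leq N$ we have $h(t)=(k+o(1))\log n$, so $\delta(n)$ and $\delta(N)$ are $o(\log n)$. For fixed $0\leq\lambda<1$, \eqref{eq:sigma} gives
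\begin{equation}\label{eq:mass}
\sigma(Q)\leq(k\lambda+o(1))\log n\qquad\text{if }|Q|\leq n^{\lambda+o(1)}.
\end{equation}
The mean gap is $n^{k-1+o(1)}$. We need a long interval on which the typical gap is that large.

\begin{prop}\label{prop:good}
Fix $0<\eta<1/4$ and let $T=\lceil n^{1-\eta}\rceil$. There is an interval $I\subseteq[0,n]$, with $|I|\geq T$ and $F(I)\leq|I|h(n)$, in which all but $o(|I|)$ indices $t$ satisfy $t\geq m$ and $g_t\geq n^{k-1-o(1)}$.
\end{prop}

\begin{proof}
Put $E(t)=F(t)-\sum_{1\leq j<t}h(j)$. By~\eqref{eq:cheb}, $|E(t)|\leq\xi n\log n$ for $1\leq t\leq n$, with $\xi=o(1)$. Put $w=\sqrt\xi\log n$. Call $t$ a \emph{record} if $E(t)+wt\geq E(s)+ws$ for $1\leq s\leq t$. Cut $[1,n]$ into \emph{blocks}, starting a new block at each record. If $t$ is in the block starting at $t_0$, then $E(t)-E(t_0)\leq-w(t-t_0)$. Hence $t-t_0=o(n)$ and $F([t_0,t])\leq(t-t_0)h(n)$.

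A \emph{run} is a maximal interval of positive indices on which $a_t$ has constant sign. If $t$ starts a run and $s$ is in the preceding run, then $|P_s(a_t)|\geq s!_S$, and $|a_t-a_j|\geq d_j$ for $s\leq j<t$. So $E(t)\geq E(s)$. By induction,
\begin{equation}\label{eq:switch}
E(t)\geq E(s)\quad\text{for all $1\leq s\leq t$, whenever $t$ starts a run}.
\end{equation}
In particular, each block lies in one run.

Call $t$ \emph{far} if at least $m$ of $a_1,\dots,a_t$ have the sign of $a_t$. Then $|a_t|=n^{k+o(1)}$ by~\eqref{eq:rank}. At most $2m$ indices are not far, and at most two blocks contain indices of both kinds. So all but $o(n)$ indices lie in blocks which start at a far record. We will prove the following.

\medskip
$(*)$ \emph{If $t$ lies in the block of a far record $t_0$ and $t-t_0\leq T$, then $g_t\geq n^{k-1-o(1)}$, uniformly.}
\medskip

The proposition follows: take $I=[t_0,t_0+T]$ if one of these blocks contains $t_0+T$, and $I=[0,n]$ otherwise.

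We prove $(*)$ by induction on $t$, assuming only that $g_j\geq n^{k-1-\eta/10}$ for $t_0\leq j<t$. Apply Corollary~\ref{cor:gaps} with $A$ large in terms of $\eta$. Since $2(k-1)\geq k$, it gives $F([s,t])\geq(k-\eta/4)(t-s)\log n$ for $t_0\leq s\leq t-R$. Put $K=\lceil Rh(n)\rceil=(\log n)^{O(1)}$. Then
\[E(s)-E(t)\leq\tfrac\eta3(t-s)\log n+K\qquad(t_0\leq s\leq t).\]
Suppose by symmetry that $a:=a_t>0$. For $1\leq s\leq t$, let $\mu$ be the number of $j\in(s,t]$ with $a_j>0$. Use the record property of $t_0$ within its run, and~\eqref{eq:switch} before that run. This gives
\begin{equation}\label{eq:drop}
E(s)-E(t)\leq w\mu+\tfrac\eta3\min(\mu,T)\log n+K.
\end{equation}

Let $y_1<\dots<y_t$ be the distances from $a$ to the earlier terms, and let $M(y)$ be the number of $y_i\leq y$. Take $0<y<a/2$ with $x:=a-y\notin S$, and let $s$ be the first index with $a_s>x$. Then $\mu=M(y)$ and $F(s)\geq\log|P_s(x)|$. For $s\leq j<t$ we have $d_j\geq a/2$ if $a_j>0$, and $d_j\geq x-a_j$ if $a_j<0$. Inserting these bounds and $F(t)=\sum_i\log y_i$ in~\eqref{eq:drop}, we get
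\begin{equation}\label{eq:count}
M(y)\log\frac a{2y}\leq\sum_{y_i>y}\log\frac{y_i}{y_i-y}+wM(y)+\tfrac\eta3\min(M(y),T)\log n+K.
\end{equation}

Put $\alpha=1-(\log n)^{-1/2}$, and let $z$ maximize $M(z)/z^\alpha$ subject to $M(z)\geq K$. We claim that the maximum is at most $n^{1-k+o(1)}$. This is clear if $z\geq a/4$. Otherwise, average~\eqref{eq:count} over $z\leq y\leq2z$. The average of the sum is
\[\ll\sum_{y_i>z}\frac z{y_i}\leq z\int_z^\infty\frac{M(y)}{y^2}\,dy\leq\frac{M(z)}{1-\alpha},\]
and $M(2z)\leq2M(z)$. Hence
\[\log(a/z)\leq\bigl(\tfrac\eta3\min(2,T/M(z))+o(1)\bigr)\log n.\]
If $M(z)\geq T\log n$, then $z\geq n^{k-o(1)}$. If $M(z)<T\log n$, then $z\geq n^{k-2\eta/3-o(1)}$. The claim follows in both cases.

Thus $M(y)\leq K+n^{1-k+o(1)}y$ for all $y\geq1$, and $\tau:=\sum_{i>2K}1/y_i\leq n^{1-k+o(1)}$. On $[0,1/(2\tau)]\subseteq[0,d_t]$ we have $\prod_{i>2K}(1-y/y_i)\geq\frac12$. By Proposition~\ref{prop:sup}, the polynomial $\prod_{i\leq2K}(1-y/y_i)$ is bounded there by $2$ in absolute value. Markov's inequality for its derivative at $0$ gives $1/y_1\ll K^2\tau$. Since $y_1=g_t$, this proves $(*)$.
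\end{proof}

\subsection{The exponent is two}\label{sec:two}
Keep this interval $I$ and fix $0<\theta<1/2$. Apply Lemma~\ref{lem:window} with $\Lambda=n^\theta$ and $\Theta=\exp\sqrt{\log n}$, so that $L=n^{\theta-o(1)}$. Let $\mathbb E$ denote the average over the $L$-windows in $I$ and their pairs. By Lemma~\ref{lem:slope}, for every $Q$,
\begin{equation}\label{eq:avg}
\mathbb E\,\ell_Q(a_i-a_j)\leq\frac{F_Q(I)}{2|I|}+\frac12\sigma(Q(n^\theta))+o(\log n).
\end{equation}

\begin{prop}\label{prop:two}
We have $k=2$ and
\[\sigma(Q(n^\theta))\sim2\theta\log n,\qquad h(\lceil n^\theta\rceil)\sim2\theta\log n,\qquad\mathbb E\log|a_i-a_j|\sim(1+\theta)\log n.\]
The proportion $\rho$ of pairs with $a_ia_j<0$ tends to zero.
\end{prop}

\begin{proof}
Call an index good if it satisfies the conclusion of Proposition~\ref{prop:good}. Almost all pairs $i<j$ consist of good indices. If the signs differ, then $|a_i-a_j|\geq d_i\geq n^{k-o(1)}$. If they agree, $|a_i-a_j|$ is the sum of the $g_t$ over the $t\in(i,j]$ with that sign. For each $i$, at most $L/\log n$ good indices $j$ give a sum with fewer than $L/\log n$ good terms. Therefore
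\[\mathbb E\log|a_i-a_j|\geq\bigl(k-1+\theta+\rho(1-\theta)-o(1)\bigr)\log n.\]
By~\eqref{eq:avg} and~\eqref{eq:mass}, the left side is at most $(k/2+k\theta/2+o(1))\log n$. So $(k/2-1+\rho)(1-\theta)\leq o(1)$. Hence $k=2$, $\rho=o(1)$, and the bounds just used are asymptotic equalities. The lower bound for $h(\lceil n^\theta\rceil)$ follows from~\eqref{eq:sigma}, applied to $Q(n^{\theta'})$ for each $\theta'<\theta$.
\end{proof}

\section{Sets whose differences share large primes}\label{sec:inverse}

In this section $W=\{w_1<\dots<w_D\}$ runs through a sequence of sets of integers, with $D\to\infty$ and $|w_i|\leq D^{O(1)}$. Implied constants may depend on the sequence, and we pass freely to subsequences. The \emph{height} of a rational number is the larger of its numerator and denominator in absolute value. Put $A_0=20000$.

\begin{thm}\label{thm:inverse}
For every $\gamma>0$ there is $\beta>0$ with the following property. Suppose that, for some $H\geq D$:
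\begin{itemize}
\item[(a)] there is a set $\mathcal P$ of $O(D)$ primes larger than $H^{A_0}$ such that at least $\gamma D^2$ pairs in $W$ have a difference $mp$ with $p\in\mathcal P$ and $0<|m|\leq H$, and every residue class modulo a prime of $\mathcal P$ contains $O(1)$ elements of $W$;
\item[(b)] all but $o(D^3)$ triples in $W$ satisfy $\gcd(w-w',w-w'')\leq D^{o(1)}$;
\item[(c)] for each fixed $j$, after at most $\beta jD$ indices $i$ are deleted, every integer occurs at most $D^{o(1)}$ times as $w_{i+j}-w_i$.
\end{itemize}
Then there are a constant $c'>0$, an integer $V$ with $D^{c'}\leq V\ll D$, a set $Z\subseteq\{1,\dots,V\}$ with $|Z|\gg V$, and a polynomial $f\in\Q[X]$ of degree two, such that $f(Z)\subseteq W$.
\end{thm}

By interpolation, the coefficients of $f$ have height $D^{O(1)}$. We regard the pairs in (a) as the edges of a graph, and call $p$ the \emph{color} of the edge. Each vertex lies on $O(1)$ edges of each color. Put $\xi=\gamma^4/10$ and $\beta=(\xi/10)^3$.

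\subsection{Translates}

\begin{claim}\label{cl:transl}
All but $\xi D^2$ elements of $W^2$ have at most $D^{0.6}$ translates in $W^2$. All but $2\xi D^3$ elements of $W^3$ have at most $D^{0.4}$ translates in $W^3$.
\end{claim}

\begin{proof}
Let $T\subset\Z$ be finite and nonempty, and let $\nu\geq|T|^{1/2}D^{0.1}$. Let $\Sigma$ be the set of integers with more than $\nu$ representations $w-\tau$, where $(w,\tau)\in W\times T$. Then $|\Sigma|\leq D|T|/\nu$. We show that at most $\xi D|T|$ pairs have $w-\tau\in\Sigma$.

Otherwise, for at least $\xi|T|/2$ values of $\tau$, the set $W\cap(\Sigma+\tau)$ has at least $\xi D/2$ elements. Consider its pairs of consecutive elements $w<w'$, and put $b=10/\xi$. At most $D/b$ of them are more than $b$ places apart in $W$. At most $D/b$ are more than $b|\Sigma|/D$ places apart in $\Sigma+\tau$. Of the others, at most $\beta b^2D=D/b$ are deleted in (c). This leaves $\gg D|T|$ triples $(w,w',\tau)$.

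On these triples, the map to $(w-\tau,w'-\tau)$ takes $O(|\Sigma|^2/D)$ values, and has fibers of size $D^{o(1)}$ by (c). So $\nu^2\leq|T|D^{o(1)}$, a contradiction.

Now fix a tuple $\mathbf z$ in $W$, and let $T$ be the set of $\tau$ for which $\mathbf z+\tau$ is a tuple in $W$. The number of translates of $(\mathbf z+\tau,w)$ is the number of representations of $w-\tau$. Apply the bound to a single point, where $|T|=D$. Then apply it to each translation class of pairs with $|T|\leq D^{0.6}$.
\end{proof}

Delete the edges with more than $D^{0.6}$ translates, and then the colors with fewer than $\gamma D^2/(4|\mathcal P|)$ edges. At least $\gamma D^2/2$ edges remain. There are $\asymp D$ remaining colors, each with $\asymp D$ edges.

\subsection{A second coordinate}
Call a tuple of colors \emph{dependent} if it satisfies a nontrivial linear relation with integer coefficients bounded by $H^9$.

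\begin{claim}
There are $\gg D^5$ dependent $5$-tuples of colors.
\end{claim}

\begin{proof}
The graph has at least $\gamma^4D^4$ closed walks of length four. Keep the cycles whose first three vertices have at most $D^{0.4}$ translates and satisfy the bound in (b). There are $\gg D^4$ of them. Each gives a relation
\begin{equation}\label{eq:cycle}
m_1p_1+m_2p_2+m_3p_3+m_4p_4=0,\qquad0<|m_i|\leq H,\quad\gcd(m_1,\dots,m_4)\leq D^{o(1)}.
\end{equation}
A triple $(p_1,p_2,p_3)$ occurs in $O(D)$ cycles, so $\gg D^3$ triples occur in $\gg D$ cycles each. If half of these triples are dependent, we are done. Otherwise, call the independent ones \emph{rich}.

For a rich triple and a given $p_4$, all the vectors $(m_i)$ in~\eqref{eq:cycle} are proportional, as one sees by eliminating $p_4$. So there are $D^{o(1)}$ of them. Each determines the cycle up to translation, and hence comes from at most $D^{0.4}$ cycles. The set $U(p_1,p_2,p_3)$ of colors $p_4$ which occur therefore has at least $D^{0.55}$ elements.

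For each pair $\pi=(p_1,p_2)$, choose a maximal family of colors $z$ such that the triples $(\pi,z)$ are rich and the sets $U(\pi,z)$ are disjoint. It has $O(D^{0.45})$ members. To each rich $(\pi,p)$ assign a member $z_\pi(p)$ whose set meets $U(\pi,p)$. Suppose $z_\pi(p)=z_\pi(p')$ with $p\neq p'$. Combining four relations~\eqref{eq:cycle} gives
\[\lambda p+\lambda'p'+\lambda_1p_1+\lambda_2p_2=0,\qquad0<|\lambda|,|\lambda'|\leq H^4,\quad|\lambda_1|,|\lambda_2|\leq4H^4.\]
Here $(\lambda_1,\lambda_2)\neq(0,0)$, since $p$ and $p'$ are distinct primes larger than $H^4$.

By Cauchy--Schwarz, there are $\gg D^5$ tuples $(\pi,\pi',p)$ with $(\pi,p)$ and $(\pi',p)$ both rich. For given $\pi,\pi'$, all but $O(D^{0.9})$ of these $p$ share the values of $z_\pi$ and $z_{\pi'}$ with another color $p'$. Eliminating $p'$ between the two resulting relations shows that $(\pi,\pi',p)$ is dependent.
\end{proof}

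\begin{claim}\label{cl:lift}
There are a subgraph with $\gg D^2$ edges, rational numbers $Y(w)$ of height $D^{O(1)}$ on its vertices, and nonzero rational numbers $y_p$ of height less than $p$, such that on every edge
\[w-w'=mp\quad\Longrightarrow\quad Y(w)-Y(w')=my_p.\]
\end{claim}

\begin{proof}
By the pigeonhole principle we may fix four entries of the dependent tuples. This gives $\gg D$ colors of the form $(\lambda_1b_1+\dots+\lambda_rb_r)/\lambda_0$, where $r=4$, the $b_i$ are fixed nonzero integers, and the integers $\lambda_i$ are bounded by $H_1=H^9$.

If the $b_i$ satisfy a nontrivial relation with integer coefficients bounded by $H_1^{10}$, eliminate one of them and replace $H_1$ by $H_1^{12}$. This happens at most three times, so in the end $H_1<H^{A_0}$. For some index $i$, the number $y_p:=\lambda_i/\lambda_0$ is nonzero for $\gg D$ colors. Keep these colors.

Along a closed walk of length at most five we have $\sum mp=0$. Clearing denominators gives a relation among the $b_i$ with coefficients at most $5HH_1^5$, which must be trivial. So $\sum my_p=0$. Pass to a subgraph of minimum degree $\gg D$, choose a root, and keep the vertices within distance two of it. They span $\gg D^2$ edges. Define $Y(w)$ by summing $my_p$ along a shortest path from the root.
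\end{proof}

Identify each vertex $w$ with the point $(w,Y(w))$ of the plane. An edge of color $p$ has slope $y_p/p$. Every remaining prime $p$ exceeds $H_1$, so it divides the denominator of this slope and of no other. In particular, there are $O(D)$ slopes, and each belongs to $O(D)$ edges.

\subsection{An algebraic curve}
For an edge with difference $mp$, let $m^*$ be $|m|$ divided by its greatest common divisor with the denominator of $y_p$. Then $m^*$ divides $w-w'$ and the numerator of $Y(w)-Y(w')$. By the divisor bound, each color has at most $D^{1/4+o(1)}D^{0.6}=o(D)$ edges with $m^*\leq D^{1/4}$. Delete them.

\begin{claim}
Any set of $\gg D^2$ oriented edges contains $\gg D^2$ edges whose tails lie on one irreducible curve of bounded degree.
\end{claim}

\begin{proof}
Our points have integer homogeneous coordinates bounded by $D^{C_2}$, for a constant $C_2$. Fix $R$ large in terms of $C_2$. By H\"older's inequality there are $\gg D^{R+1}$ stars of $R$ edges with a common tail. By (b), we can choose vertices $z_1,\dots,z_R$ and $\gg D$ vertices $w$, each the tail of $\gg D$ edges, such that each $w$ is joined to every $z_i$, and the $R$ numbers $m_i^*$ at $w$ have pairwise greatest common divisors $D^{o(1)}$.

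Put $e=\lceil2\sqrt R\rceil$. There are at least $2R$ ternary monomials of degree $e$. Siegel's lemma gives a nonzero integer form $\Phi$ of degree $e$, with coefficients $O(D^{C_2e})$, which vanishes at the $z_i$.

Take one of the vertices $w$, and let $b$ be the denominator of $Y(w)$. For every prime power $q^j>1$ dividing $m_i^*$, the vectors $b(w,Y(w),1)$ and $b(z_i,Y(z_i),1)$ are $q$-integral and congruent modulo $q^j$. So the integer $\Phi(bw,bY(w),b)$ is divisible by $\operatorname{lcm}(m_1^*,\dots,m_R^*)\geq D^{R/4-o(1)}$. It is also $O(D^{2C_2e})$, so it vanishes. One irreducible component of $\Phi=0$ will do.
\end{proof}

Apply the claim to the tails and then to the heads. We obtain irreducible complex curves $\mathcal C_1,\mathcal C_2$ of bounded degree, joined by $\gg D^2$ edges.

\subsection{The parabola}
We use the following theorem of Raz, Sharir and de Zeeuw~\cite[Section 6]{RSZ}, which sharpens one of Elekes and Szab\'o~\cite{ES}. Three irreducible complex plane curves of bounded degree, not necessarily distinct, with $O(D)$ points on each, carry $O(D^{11/6})$ collinear triples of distinct points, unless their union is a line or a cubic.

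The curves $\mathcal C_1,\mathcal C_2$ are not one and the same line, since the edges have $\gg D$ slopes. After a projective transformation, apply the theorem with the line at infinity as third curve. It shows that $\mathcal C_1\cup\mathcal C_2$ is a conic. Each component contains $\gg D$ of our points, so it has an integer equation with coefficients $D^{O(1)}$.

Let $x_0$ be a rational number of height $D^{O(1)}$. By the divisor bound, the equation
\[(w-x_0)(w'-x_0)=(w''-x_0)(w'''-x_0)\]
has at most $D^{2+o(1)}$ solutions in $W$. By Cauchy--Schwarz, the slope of an edge $ww'$ can therefore determine neither the product nor the ratio of $w-x_0$ and $w'-x_0$. We now go through the possible conics.

\begin{itemize}
\item For two lines meeting at abscissa $x_0$, the slope determines the ratio, which is excluded.
\item For two parallel lines, the slope determines $w-w'$. This allows only $O(D^{1.6})$ edges.
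\item For a hyperbola $Y=\lambda x+\lambda'+\lambda''/(x-x_0)$, the slope determines the product, which is excluded.
\item If $Y$ is a polynomial in $x$, the slopes have a common denominator of size $D^{O(1)}$. It cannot have $\gg D$ prime factors.
\end{itemize}

So the conic is irreducible, and its equation has a term $bY^2$ with $b\neq0$. Then $bY(w)$ is an integer at each of our points on it. If the quadratic part of the equation had nonzero discriminant, these points would give $\gg D$ integer solutions of an equation $U^2-\Delta U'^2=K$, with $\Delta K\neq0$ and all quantities of size $D^{O(1)}$. There are only $D^{o(1)}$ such solutions, by the divisor bound if $\Delta$ is a square and by~\cite[Proposition 1]{CG} otherwise.

The conic is thus a parabola $x=f_0(X)$, where $X=Y+\lambda x$ for a rational $\lambda$, and $f_0\in\Q[X]$ has degree two. The slope of a chord determines $X+X'$. So we have a set of $O(D)$ rational numbers $X$ in which $\gg D^2$ pairs have $O(D)$ sums. By the theorems of Balog--Szemer\'edi--Gowers and Freiman~\cite[Chapters 2 and 5]{TV}, $\gg D$ of these numbers lie in a generalized arithmetic progression of rank $O(1)$ and volume $O(D)$. Cut it into ordinary progressions along its longest side, of length $V\geq D^{c'}$. One of them contains $\gg V$ of the numbers. An affine change of variable in $f_0$ gives $f$, and proves Theorem~\ref{thm:inverse}.\qed

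\section{Sets of quadratic growth}\label{sec:quad}

We return to the setting of Section~\ref{sec:setting}, where now $k=2$, and prove the following.

\begin{prop}\label{prop:squares}
There is an invertible rational affine map which sends every $a_i$ to the square of an integer.
\end{prop}

\subsection{Choice of a window}
Put $\varepsilon=1/(2A_0+1)$ and $\eta=\varepsilon/2$. Fix a small $\theta<\eta$, and use the notation of Section~\ref{sec:two}. Let $Q_0=Q(n^\theta)$, and let $Q_1$ consist of $Q_0$ and the primes up to $n^{1-\varepsilon}$. By Lemma~\ref{lem:slope}, \eqref{eq:mass} and~\eqref{eq:avg},
\[\mathbb E\,\ell_{Q_1}(a_i-a_j)\leq(1-\varepsilon+\theta+o(1))\log n.\]
Compare this with Proposition~\ref{prop:two}. All differences are at most $n^{2+o(1)}$, so a proportion at least $\varepsilon/2-o(1)$ of the pairs have equal signs and a difference with a prime factor outside $Q_1$. In at least $\varepsilon/7$ of the windows, this proportion is at least $\varepsilon/3$. By averaging, one such window $J$ also satisfies
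\[F(J)\leq C_3L\log n,\qquad F_{Q_0}(J)\leq C_3\theta L\log n,\qquad\sum_{t\in J}g_t\leq n^{1+\varepsilon},\]
and $g_t\geq n^{1-o(1)}$ for all but $o(L)$ of its indices. Here $C_3$ is absolute. For the third bound, note that the average of the sum is $O(Ld_n/|I|)\leq n^{1+\theta+\eta+o(1)}$.

Choose the sign which accounts for at least half of these pairs, and let $W$ be the set of $a_t$, $t\in J$, with that sign. Then $D:=|W|\asymp L$, with absolute constants. We check the hypotheses of Theorem~\ref{thm:inverse}, with $H=n^{2\varepsilon}$ and $\gamma=\varepsilon/20$.

(a) Let $\mathcal P$ be the set of primes outside $Q_1$ which divide a difference in $W$. They exceed $n^{1-\varepsilon}=H^{A_0}$, while the differences are at most $n^{1+\varepsilon}$. Each has $1\leq u_p(J)\leq4$, by Lemmas~\ref{lem:basic}(ii) and~\ref{lem:slope}. So $|\mathcal P|\ll F(J)/\log n\ll D$, and each residue class contains at most five elements of $W$.

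(b) By Lemma~\ref{lem:basic}(ii), the mean of $\log\gcd(w-w',w-w'')$ over triples of distinct elements is
\[\ll\sum_p\frac{u_p(J)}L\min\Bigl(1,\frac{u_p(J)}L\Bigr)\log p.\]
The primes in $Q(\log n)$ contribute $o(\log n)$, by Lemma~\ref{lem:slope} and~\eqref{eq:mass}. The others have $u_p(J)=o(L)$ uniformly, and contribute $o(F(J)/L)$. So the mean is $o(\log n)$, which gives (b).

(c) Fix $j$. The pairs $(w_i,w_{i+j})$ with $i$ in one class modulo $j$ span non-overlapping subintervals of $J$. So $\sum_iv_p(w_{i+j}-w_i)\leq ju_p(J)$ for every $p$. Hence a difference with a prime factor outside $Q_0$ occurs $O(j\log n)$ times. All but $o(D)$ of the differences are at least $n^{1-o(1)}$, so at most $O(j\theta D)$ have all their prime factors in $Q_0$. The implied constant is absolute, and (c) holds once $\theta$ is small enough.

We obtain $Z\subseteq\{1,\dots,V\}$, where $|Z|\gg V$ and $V$ exceeds a fixed positive power of $n$, and
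\[f(X)=A(X-X_0)^2+B\qquad\text{with}\qquad f(Z)\subseteq S.\]
The rational numbers $A\neq0$, $X_0$ and $B$ depend on $n$ and have height $n^{O(1)}$.

\subsection{Biased characters}
Fix $0<\lambda<1/4$ so small that $y:=n^\lambda$ satisfies $y^3\leq V$, and put $M=\lceil y^2\rceil$. By Proposition~\ref{prop:two}, $d_M=M^{2+o(1)}$ and $\delta(M)=o(\log n)$. Below, $q$ denotes a prime. Any $O(\log n)$ primes contribute $O(\log\log n)$ to a sum $\sum(\log q)/q$, so we may ignore them. Call a real character $\chi$ \emph{biased} if
\[\sum_{q\leq y}(1-\chi(q))\frac{\log q}q\leq\frac{\log y}{100}.\]
We recall two standard facts.

\begin{lem}\label{lem:char}
\begin{itemize}
\item[(i)] There are $(\log n)^{O(1)}$ biased primitive characters of conductor $n^{O(1)}$.
\item[(ii)] A nontrivial primitive real character $\chi$ of conductor $n^{o(1)}$ satisfies
\[\sum_{q\leq y}\chi(q)\frac{\log q}q\leq o(\log n).\]
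\end{itemize}
\end{lem}

\begin{proof}
(i) A biased character has $\sum\chi(q)(\log q)/q\gg1$ on one of $O(\log n)$ dyadic intervals in $[\sqrt y,y]$. Raise this sum to a fixed power $r$, chosen so that $y^{r/4}$ exceeds the conductors. Then~\eqref{eq:LS2} bounds the number of characters for that interval by $O((\log n)^r)$.

(ii) Let $b$ be the conductor and $r=1*\chi\geq0$. We have $\sum_{j\leq x}r(j)=L(1,\chi)x+O(b\sqrt x)$ and $L(1,\chi)\gg b^{-1/2}$. So the sum is asymptotic to $L(1,\chi)x$, uniformly for $x\geq x_0:=b^4\log n$. Now $r(j)\log j$ is the convolution of $r$ with the product of $1+\chi$ and the von Mangoldt function. Summing over $j\leq yx_0$ and using positivity gives $\sum_{q\leq y}(1+\chi(q))(\log q)/q\leq(1+o(1))\log(yx_0)$.
\end{proof}

For $a_j\neq B$, let $\chi_j$ be the primitive real character of $\Q(\sqrt{\Delta_j})$, where $\Delta_j=(a_j-B)/A$. It is trivial if $\Delta_j$ is a square.

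\begin{claim}\label{cl:biased}
The character $\chi_j$ is biased for all but $o(M)$ indices $j<M$.
\end{claim}

\begin{proof}
Remove from $Z$ the at most $2M$ elements which $f$ sends to $\{a_0,\dots,a_{M-1}\}$. Form $Q$ by removing two groups of primes from $Q(y)$. The first consists of $2$ and the primes dividing the numerator of $A$ or a denominator of $A$, $B$ or $X_0$. The second consists of the $q\leq y$ for which the distribution of $Z$ modulo $q$ is at $\ell^1$-distance more than $1/\log n$ from uniform. By~\eqref{eq:LS}, we have removed $O(\log^2n)$ primes. So Proposition~\ref{prop:two}, \eqref{eq:mass} and~\eqref{eq:sigma} give $F_Q(M)\geq(2-o(1))M\log y$. Since $f(Z)\subseteq S$,
\begin{equation}\label{eq:Z}
(2-o(1))\log y\leq\frac1{M|Z|}\sum_{j<M}\sum_{z\in Z}\ell_Q(f(z)-a_j).
\end{equation}

An index with $a_j=B$ contributes $o(1)$. For the other $j$ and for $q\in Q$, the solutions of $f(z)\equiv a_j\pmod{q^e}$ lie in at most two classes modulo $q^{\lceil e/2\rceil}$. They lie in at most two classes modulo $q^e$ if $v_q(\Delta_j)=0$. A class modulo $b$ contains a proportion $O(1/b+1/V)$ of $Z$. Since $|Q|\ll y\log n$ and $q^e\leq n^{O(1)}$, the terms with $e\geq2$, with $v_q(\Delta_j)>0$, or with $q>y$ contribute $O(\log\log n)$ to~\eqref{eq:Z}.

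For $q\leq y$ and $e=1$, replace the distribution of $Z$ modulo $q$ by the uniform one. A class modulo $q$ contains at most $u_q(M)+1$ of the $a_j$, so the total error is $O((F(M)+y)/(M\log n))=O(1)$. Therefore
\[(2-o(1))\log y\leq\frac1M\sum_j\sum_{q\leq y}(1+\chi_j(q))\frac{\log q}q.\]
The claim follows from Mertens' theorem.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:squares}}
Write $B=B_1/B_2$ in lowest terms with $B_2>0$, and write
\[b_j:=B_2a_j-B_1=e_jx_j^2,\qquad e_j\text{ squarefree},\quad x_j\in\N.\]
Since $\gcd(b_j,B_2)=1$, the $x_j$ with a given value of $e_j$ lie in at most $\rho$ classes modulo $B_2$. Here $\rho$ is the number of square roots of $1$ modulo $B_2$, and $\rho\ll_\epsilon B_2^\epsilon$ for every $\epsilon>0$.

The character $\chi_j$ determines $e_j$. By Claim~\ref{cl:biased} and Lemma~\ref{lem:char}(i), all but $o(M)$ indices $j<M$ have a biased character and a value $e_j=e$ which occurs at least $Mn^{-o(1)}$ times. For such an $e$, some class modulo $B_2$ contains $M'\geq Mn^{-o(1)}$ of the $x_j$. Let $x$ and $x'$ be the largest and the smallest. Then $x\geq x-x'\geq(M'-1)B_2$ and
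\[M^{2+o(1)}=d_M\geq|e|(x^2-x'^2)/B_2\geq|e|(M'-1)x.\]
Hence $|e|B_2\leq n^{o(1)}$ and $|B_1|\leq M^2n^{o(1)}$. The number $B$ does not depend on $\lambda$, which can be arbitrarily small. So $B$ has height $n^{o(1)}$.

Two distinct such values $e,e'$ are impossible. Indeed, the character of $\Q(\sqrt{ee'})$ would have conductor $n^{o(1)}$ and would induce a product of two biased characters, contrary to Lemma~\ref{lem:char}(ii). Thus $e_j=e$ for all but $o(M)$ indices $j\leq M$.

Next, let $i\leq n^{o(1)}$, and suppose that $b_i$ is not $e$ times a square. The character $\psi$ of $\Q(\sqrt{eb_i})$ is then nontrivial, of conductor $n^{o(1)}$. A prime $q\nmid2eb_i$ with $\psi(q)=-1$ divides no $a_j-a_i$ with $e_j=e$. Let $Q$ be the set of these primes up to $y$. Then $\ell_Q(P'_{M+1}(a_i))=o(M\log n)$. On the other hand, Lemmas~\ref{lem:basic}(i) and~\ref{lem:char}(ii) give
\[F_Q(M)\geq\sum_{q\in Q}\lfloor M/q\rfloor\log q\geq(\tfrac12-o(1))M\log y.\]
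This contradicts~\eqref{eq:def}, since $P'_{M+1}(a_i)$ divides $M!_S$.

So, for large $n$, all of $b_0,\dots,b_\rho$ are $e$ times squares, and the same holds for any fixed $b_i$. Two of $x_0,\dots,x_\rho$, say $x>x'$, are congruent modulo $B_2$. Therefore
\[B_2\leq|e|x\leq|e|(x^2-x'^2)/B_2\leq d_\rho\ll\rho^3\ll B_2^{1/2}.\]
It follows that $B_2$, $\rho$, $e$, $x$ and $B_1$ are bounded. Along a subsequence, $B$ and $e$ are constant. Then $(B_2a_i-B_1)/e$ is a square for every $i$.\qed

\section{Exact determination of the set}\label{sec:exact}

We treat linear and quadratic growth together. Let $\kappa\in\{1,2\}$, and let $a_i=x_i^\kappa$ be a simultaneous ordering of the set $S$ of its terms. Here $x_i\in\Z$, with $x_i\geq0$ if $\kappa=2$. We no longer assume $a_0=0$. Suppose that, for some $0<\eta<1/4$,
\begin{equation}\label{eq:omega}
\omega(n):=\frac1n\max_{i\leq n}|x_i|\ll n^{1-3\eta}.
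\end{equation}
Let $X_n$ be the multiset of the $\kappa n$ roots of $P_n(x^\kappa)$, and let $X\subseteq\Z$ be the union of the $X_n$. Note that $h(n)=\kappa\log(n\omega(n))+O(1)$.

\begin{prop}\label{prop:exact}
If $\kappa=1$, then $S$ is a one-sided or two-sided arithmetic progression. If $\kappa=2$, then $S=\{q^2(j+\vartheta)^2:j\in\N\}$ for an integer $q\geq1$ and $\vartheta\in\{0,\frac12\}$. In the second case, $0<|P_n(y)|<n!_S$ for each fixed real $y<\min S$ and all large $n$.
\end{prop}

\subsection{Positive density}

\begin{claim}\label{cl:density}
We have $\liminf\omega(n)<\infty$.
\end{claim}

\begin{proof}
Put
\[\mathcal E_p(n):=\frac1{\kappa n^2}\sum_{\substack{i,j<n\\i\neq j}}v_p(a_i-a_j)=\frac2{\kappa n^2}\sum_{t<n}u_p(t)\leq\frac{u_p(n)}{\kappa n}.\]
This equals $(\kappa n)^{-2}\sum v_p(x-x')$, summed over the pairs in $X_n$ with different indices. The powers $p^e$ with $e\geq2$ contribute $O(\omega(n)/p^2)$. So~\eqref{eq:LS} gives, for $y\geq2$,
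\begin{equation}\label{eq:energy}
\sum_{y<p\leq2y}\Bigl(\mathcal E_p(n)-\frac1p\Bigr)_+\log p\ll\Bigl(\frac{\omega(n)}y+\frac yn\Bigr)\log y.
\end{equation}

There are infinitely many $n$ at which $h(n)-5\log n$ is smaller than all its earlier values. For these, $\delta(n)=O(1)$. Take such an $n$ and suppose $\omega:=\omega(n)\geq10$. Put $y_0=\omega^{1+\eta}\ll n^{1-2\eta}$ and $y_1=n^{1-\eta/2}$.

For $y\geq y_1$, apply~\eqref{eq:energy} at time $n'=\lceil y^{1+\eta}\rceil\geq n^{1+\eta/3}$. Its right side is $O(y^{-\eta}\log y)$. By superadditivity of $u_p$, we have $u_p(n)/(\kappa n)\leq(1+O(n^{-\eta/3}))\mathcal E_p(n')$. Thus, for $p>y_1$,
\[\frac{u_p(n)}{\kappa n}\leq\bigl(1+O(n^{-\eta/3})\bigr)\Bigl(\frac1p+\epsilon_p\Bigr),\qquad\epsilon_p\geq0,\quad\sum_{p>y_1}\epsilon_p\log p=o(1).\]
If $p>4\kappa n$ and $u_p(n)\neq0$, this forces $\epsilon_p\geq1/p$. Using~\eqref{eq:energy} at time $n$ for $y_0<p\leq y_1$, we conclude that
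\[\sum_{p>y_0}\mathcal E_p(n)\log p\leq\log(n/y_0)+O(1).\]
By~\eqref{eq:cheb}, the sum over all primes is at least $\log(n\omega)-O(1)$. So the set $Q$ of primes up to $y_0$ satisfies
\[F_Q(n)/(\kappa n)\geq(2+\eta)\log\omega-O(1).\]

Now apply Lemma~\ref{lem:Q} with $N=n$ and $R=\lceil y_0\log\omega\rceil$. For $O(Rn\omega/p^e)$ indices $t\in[R,n]$, the number $x_t$ is congruent modulo $p^e$ to an element of $X_R$. Summing over $e$ gives $\sum_t\max_{i<R}v_p(a_t-a_i)\log p\ll n\log(R\omega p)\ll n\log\omega$ for $p\in Q$. So the last term in the lemma is $O(1)$, and
\[F_Q(n)/(\kappa n)\leq(2-3\eta)\log R+O(1)\leq(2-\eta)\log\omega+O(\log\log\omega).\]
The two bounds show that $\omega=O(1)$.
\end{proof}

\subsection{Capacity and measure}
Let $K_p$ be the closure of $X$ in $\Z_p$, let $m_p$ be its Haar measure, and put $\varrho=\prod_pm_p$. By the Chinese remainder theorem, an interval of length $b$ contains at most $(\varrho+o(1))b$ elements of $X$, uniformly as $b\to\infty$. So $\varrho>0$ by Claim~\ref{cl:density}.

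\begin{claim}
Each $K_p$ contains a ball of measure $m_p$.
\end{claim}

\begin{proof}
The following integral is continuous in $z$, so we may put
\[H_p:=\max_{z\in\Z_p}\frac1{m_p}\int_{K_p}v_p(x-z)\,dx\leq\sum_{e\geq1}\min\Bigl(1,\frac1{m_pp^e}\Bigr).\]
Write $1/m_p=p^\alpha\lambda$ with $\alpha\in\N$ and $1\leq\lambda<p$. The sum equals $\alpha+\lambda/(p-1)$. By concavity, $(\lambda-1)/(p-1)\leq\log\lambda/\log p$. Hence
\begin{equation}\label{eq:iso}
0\leq G_p:=\Bigl(H_p-\frac1{p-1}\Bigr)\log p\leq\log\frac1{m_p},
\end{equation}
where the lower bound comes from averaging over $z$. Equality on the right forces $\lambda=1$, and forces $K_p$ to have full measure in a ball $z+p^\alpha\Z_p$. Being closed, $K_p$ then contains this ball. So it suffices to show that $\sum_pG_p\geq\log(1/\varrho)$.

Put $r=\kappa n$. We have $v_p(P_n(x^\kappa))\geq u_p(n)$ on $K_p$, and averaging gives $u_p(n)\leq\lfloor rH_p\rfloor$. Fix $\xi>0$. For $p\leq\xi r$, use $v_p(r!)=r/(p-1)+O(\log r/\log p)$. The errors, weighted by $\log p$, add up to $O(\xi r)$. For $p>\xi r$ we have $H_p\leq(1+o(1))/p$, since $m_p\to1$. By the prime number theorem, replacing $\lfloor rH_p\rfloor$ by $\lfloor r/p\rfloor$ for these primes costs $o(r)$. As $\xi$ is arbitrary,
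\[F(n)\leq\log r!+r\sum_pG_p+o(r).\]
For large $n$, all of $X_n$ lies on one side of $x_n$. Its $j$-th nearest point is at distance at least $(1-o(1))j/\varrho$, uniformly as $j\to\infty$. So $F(n)\geq\log r!+r\log(1/\varrho)-o(r)$, and the claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exact}}
The balls are unique, and almost all are equal to $\Z_p$. The integers lying in all of them form a two-sided progression $\mathcal A$ with difference $q=1/\varrho$. If $\kappa=2$, then $\mathcal A=-\mathcal A$, so $\mathcal A=q(\Z+\vartheta)$ with $\vartheta\in\{0,\frac12\}$.

Since $\mathcal A\subseteq K_p$ for all $p$, the sequence $(a_i)$ is also a simultaneous ordering of $S\cup\{x^\kappa:x\in\mathcal A\}$. By Lemma~\ref{lem:basic}(iv), it skips no element of this set. So $X_n$ contains all but $O(1)$ of the elements of $\mathcal A$ in its convex hull. By the density bound, the hull has length $(q+o(1))\kappa n$, and only $o(n)$ elements of $X_n$ lie outside $\mathcal A$.

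We first show that $X\setminus\mathcal A$ is finite. Suppose $x_n\notin\mathcal A$ with $n$ large. Then $x_n$ lies outside the ball at some prime $p\mid q$. Put $\alpha=v_p(q)$. Each element of $X_n\cap\mathcal A$ contributes at most $\alpha-1$ to $u_p(n)$. The others contribute at most $\sum_e\min(o(n),O(n/p^e))=o(n)$. So $u_p(n)\leq(\alpha-1+o(1))\kappa n$. But $x_t\in\mathcal A$ for some $t<n$ with $t=n-o(n)$, and then $u_p(n)\geq u_p(t)\geq(\alpha-o(1))\kappa n$. This is a contradiction.

Choose $i\leq n$ with $|x_i|$ maximal. The factors $|x_i-x|$ of $P'_{n+1}(a_i)$ are the numbers $q,2q,\dots,\kappa nq$, up to $O(1)$ insertions and deletions of factors of size $\asymp n$. Hence
\begin{equation}\label{eq:lower}
n!_S\geq|P'_{n+1}(a_i)|\gg q^{\kappa n}(\kappa n)!.
\end{equation}

The $r$-th difference, with step $q$, of a monic polynomial of degree $r$ is $q^rr!$. So its minimal $p$-adic valuation on $\mathcal A$ is at most $v_p(q^rr!)$. Applied to $P_n(x^\kappa)$, this shows that $q^{\kappa n}(\kappa n)!/n!_S$ is an integer, which is bounded by~\eqref{eq:lower}.

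Suppose some $x_j$ lies outside the ball at $p$. Then $v_p(x-x_j)$ is bounded on $\mathcal A$. Applying the same remark to $P_n(x^\kappa)/(x-x_j)$ shows that our bounded integer has valuation at least $v_p(n)-O(1)$. This fails for large powers $n$ of $p$. Thus $X\subseteq\mathcal A$, which settles the case $\kappa=1$.

For $\kappa=2$ we get $S=\{q^2(j+\vartheta)^2:j\geq j_0\}$. For fixed $y<\min S$, \eqref{eq:lower} gives
\[0<|P_n(y)|\leq n^{O(1)}q^{2n}(n!)^2=o(n!_S).\]
Since $n!_S$ divides $P_n(q^2\vartheta^2)$, it follows that $j_0=0$.\qed

\subsection{Proofs of Theorem~\ref{thm:fact} and Theorem~\ref{thm:main}}
Take $0<c<c_0$, and let $S$ be as in Theorem~\ref{thm:fact}. By~\eqref{eq:cheb}, hypothesis~\eqref{eq:hyp} holds. By Propositions~\ref{prop:poly} and~\ref{prop:two}, $k\leq2$.

If $k<2$, Proposition~\ref{prop:exact} applies with $\kappa=1$. The terms form an infinite progression with difference $|a_1-a_0|$. Every element of $S$ is congruent to $a_0$ modulo this number. So $S$ is an affine image of a set between $\N$ and $\Z$.

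If $k=2$, apply the affine map of Proposition~\ref{prop:squares}, which preserves the ratios $P_n(x)/P_n(a_n)$. The terms become $x_i^2$ with $x_i\leq i^{1+o(1)}$, so Proposition~\ref{prop:exact} applies with $\kappa=2$. Since $(j+\frac12)^2=j(j+1)+\frac14$, the terms form an affine image of the squares or of the triangular numbers. By Lemma~\ref{lem:basic}(iv), any other element of $S$ would be mapped below all the terms, which the last assertion of Proposition~\ref{prop:exact} excludes.

In each case the model set contains $0$ and $1$, so the affine map onto $S$ has integer coefficients. This proves Theorem~\ref{thm:fact}.

Now take $C>1/c$, and let $S$ be as in Theorem~\ref{thm:main}, with a simultaneous ordering. For large $n$ it has $2n+1$ elements of absolute value at most $\exp((2n+1)^{1/C})$. By Lemma~\ref{lem:basic}(i),
\[nF(n)\leq\sum_{j\leq2n}F(j)\ll n^{2+1/C}.\]
So Theorem~\ref{thm:fact} applies. The converse was recalled in the introduction.\qed

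\section{Concluding remarks}\label{sec:rem}

\subsection{The growth hypothesis}
The density hypothesis enters only through Proposition~\ref{prop:poly}, and we have not optimized $C$. Our argument needs it for all large $x$. We do not know whether an unbounded sequence of values of $x$ would suffice. Geometric progressions suggest the following sharp form of Theorem~\ref{thm:fact}.

\begin{question}
Is every infinite set with a simultaneous ordering and $\log n!_S=o(n^2)$ classical?
\end{question}

\subsection{Sparser sets}
Bhargava's question remains open at exponential growth and beyond. No short list can cover all growth rates. Indeed, given a simultaneously ordered finite sequence $a_0,\dots,a_n$, any new integer congruent to $a_0$ modulo $\prod_{j\leq n}P_j(a_j)$ can be taken as $a_{n+1}$. This produces uncountably many sets with a simultaneous ordering, all of very fast growth.

\begin{thebibliography}{99}
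\bibitem{ACF} D. Adam, J.-L. Chabert and Y. Fares, \emph{Subsets of $\Z$ with simultaneous orderings}, Integers 10 (2010), 437--451.
\bibitem{Ami} O. Amini, \emph{Logarithmic tree factorials}, arXiv preprint, 2016.
\bibitem{Bha97} M. Bhargava, \emph{$P$-orderings and polynomial functions on arbitrary subsets of Dedekind rings}, J. Reine Angew. Math. 490 (1997), 101--127.
\bibitem{Bha00} M. Bhargava, \emph{The factorial function and generalizations}, Amer. Math. Monthly 107 (2000), 783--799.
\bibitem{CG} J. Cilleruelo and M. Z. Garaev, \emph{Concentration points on two and three dimensional modular hyperbolas and applications}, arXiv:1007.1526.
\bibitem{ES} G. Elekes and E. Szab\'o, \emph{On triple lines and cubic curves: the orchard problem revisited}, arXiv:1302.5777.
\bibitem{FS} M. Fr\k{a}czyk and A. Szumowicz, \emph{On the optimal rate of equidistribution in number fields}, arXiv preprint, 2018.
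\bibitem{Gal} P. X. Gallagher, \emph{A larger sieve}, Acta Arith. 18 (1971), 77--81.
\bibitem{GH} B. Green and A. J. Harper, \emph{Inverse questions for the large sieve}, Geom. Funct. Anal. 24 (2014), 1167--1203.
\bibitem{HV} H. A. Helfgott and A. Venkatesh, \emph{How small must ill-distributed sets be?}, in Analytic Number Theory, Cambridge University Press, 2009, 224--234.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.
\bibitem{RSZ} O. E. Raz, M. Sharir and F. de Zeeuw, \emph{Polynomials vanishing on Cartesian products: the Elekes--Szab\'o theorem revisited}, Duke Math. J. 165 (2016), 3517--3566; arXiv:1504.05012.
\bibitem{RSSS} I. Ruzsa, G. Shakan, J. Solymosi and E. Szemer\'edi, \emph{On distinct consecutive differences}, in Combinatorial and Additive Number Theory IV, Springer, 2021.
\bibitem{Szu} A. Szumowicz, \emph{Simultaneous $\mathfrak p$-orderings and equidistribution}, arXiv:2207.08233.
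\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.
\bibitem{Wal} M. N. Walsh, \emph{The inverse sieve problem in high dimensions}, Duke Math. J. 161 (2012), 2001--2022.
\bibitem{Wood} M. Wood, \emph{$P$-orderings: a metric viewpoint and the non-existence of simultaneous orderings}, J. Number Theory 99 (2003), 36--56.
\end{thebibliography}

\end{document}
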